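# Common hypercyclic vectors: rectifiable paths, several parameters and sharp dimension bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godefroy and Shapiro asked whether all hypercyclic adjoint multipliers share a hypercyclic vector, and Aron asked the same for convolution operators. Shkarin gave a three-parameter counterexample. We locate the threshold: every rectifiable path of such operators has a common hypercyclic vector, while paths of any Hölder exponent below 1 can fail. We also prove an existence criterion for any number of parameters, and two sharp bounds on the Hausdorff dimension of the parameter set. These results classify the real-analytic families of real first-order operators, and of complex directional derivatives, that share a hypercyclic entire function. We answer Shkarin's four questions on common hypercyclic vectors.

## 1. Introduction

Write $HC(T)$ for the set of vectors with dense orbit under a continuous linear operator $T$. A *common hypercyclic vector* for $(T_\lambda)_{\lambda\in\Lambda}$ is an element of $\bigcap_\lambda HC(T_\lambda)$. We write $\mathbb T$ for the unit circle, $B$ for the backward shift on $\ell^2$, and $D$ for differentiation on $H(\mathbb C)$. We use the León–Müller theorem [13], in the form stated in [14]: $HC(\omega T)=HC(T)$ for $\omega\in\mathbb T$.

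### Previous results

Abakumov and Gordon [1] found a common hypercyclic vector for the operators $\lambda B$, $|\lambda|>1$. General criteria followed [4, 5, 8], mostly applicable to one-parameter families.

Shkarin [14] proved the corresponding result for the scalar multiples of one convolution operator or one adjoint multiplier. He also proved it for all nonzero multiples of all nontrivial translations on $H(\mathbb C)$. In the other direction, he showed that
$$\{(a,b)\in\mathbb R_+\times\mathbb C:\ x\in HC(aT+bI)\}$$
has three-dimensional Lebesgue measure zero. This answered the questions of Godefroy–Shapiro [10] and Aron negatively. He left open the two-parameter case $b\in\mathbb R$.

Bayart [2] obtained common hypercyclic vectors for uniformly mixing groups $(T_a)_{a\in\mathbb R^d}$. Bayart, Costa and Menet [3] treated Lipschitz curves of direct sums $\lambda_1B\oplus\dots\oplus\lambda_dB$, and proved the dimension bound 1 for that family. They also treated higher-dimensional families whose $n$-th iterates depend on the parameter at a rate $n^\alpha$ with $\alpha<1$. See [7] for recent developments. To my knowledge, general paths of convolution operators or adjoint multipliers, even analytic ones, have not been treated.

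### The setting for existence

Let $X$ be a complex Fréchet space and $\Omega\subset\mathbb C^m$ a connected open set. Let $E:\Omega\to X$ be holomorphic, with values spanning a dense subspace. In Theorems 1 and 2, the map $(\lambda,x)\mapsto T_\lambda x$ is continuous and
$$T_\lambda E(z)=\varphi_\lambda(z)E(z),\qquad \varphi_\lambda\in H(\Omega).$$
Call a symbol $\varphi$ *admissible* if it is nonconstant and $\varphi(\Omega)\cap\mathbb T\neq\varnothing$. There are two main examples [10].

* Convolution operators on $H(\mathbb C^m)$, with $E(z)(\zeta)=e^{z\cdot\zeta}$. Every nonscalar one has an admissible symbol.
* Adjoint multipliers $M_g^*$ on a Hilbert space of holomorphic functions with reproducing kernels $k_z$. Here $E(z)=k_{\bar z}$ and $\varphi(z)=\overline{g(\bar z)}$. On the Hardy space, admissibility is equivalent to hypercyclicity.

### New results

**Theorem 1 (paths).** Let $\Lambda$ be an interval and let every $\varphi_t$ be admissible. Suppose that $t\mapsto\varphi_t$ is continuous and locally of bounded variation for the supremum norm on each compact subset of $\Omega$. Then $\bigcap_t HC(T_t)$ is residual.

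**Theorem 2 (several parameters).** Let $\Lambda$ be a second countable $C^2$ manifold of dimension $d\ge1$, and let $\lambda\mapsto\varphi_\lambda\in H(\Omega)$ be $C^2$. Suppose that every $\lambda\in\Lambda$ satisfies the following condition.

**(T)** There are $z\in\Omega$ and tangent vectors $v_1,\dots,v_{d-1}$ at $\lambda$ such that $|\varphi_\lambda(z)|=1$, $\partial_{v_j}|\varphi_\lambda(z)|=0$ for all $j$, and the gradients
$$\nabla_z\varphi_\lambda,\quad \nabla_z\partial_{v_1}\varphi_\lambda,\ \dots,\ \nabla_z\partial_{v_{d-1}}\varphi_\lambda$$
at $z$ are linearly independent over $\mathbb C$.

Then $\bigcap_\lambda HC(T_\lambda)$ is residual.

For example, let $B_1,\dots,B_m$ be the backward shifts on the Hardy space of the polydisc. The operators
$$a_1B_1+\dots+a_mB_m,\qquad a\in\mathbb R^m,\quad \textstyle\sum|a_j|>1, \tag{1}$$
share a hypercyclic vector. To check (T), take $z\in(-1,1)^m$ with $a\cdot z=1$, and let the $v_j$ be a basis of $z^\perp$.

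**Theorem 3 (real pencils).** Let $T$ be an operator on a real or complex topological vector space $X$ with $X^*\ne\{0\}$. For every $x\in X$,
$$\dim_H\{(a,b)\in\mathbb R^2:\ x\in HC(aT+bI)\}\le1.$$

This answers [14, Question 7.8] negatively, and the bound is attained by [1]. It also shows that Theorem 1 is sharp on the Hölder scale. For every $\gamma<1$ there is a $\gamma$-Hölder arc $(a(t),b(t))$ of von Koch type with dimension greater than 1, which we may place near $(2,0)$. Then $a(t)D+b(t)I$ and $a(t)B+b(t)I$ are paths with admissible symbols and no common hypercyclic vector.

**Theorem 4 (holomorphic families).** Let $X$ be a complex Fréchet space, $x\in X$, and $U\subset\mathbb C^k$ open. Let $(T_\lambda)_{\lambda\in U}$ be commuting operators with $\lambda\mapsto T_\lambda v$ holomorphic for each $v\in X$. Suppose that $\partial_1T_\lambda,\dots,\partial_kT_\lambda$ are linearly independent for each $\lambda$. Suppose also that either $T_\lambda$ is a polynomial in $\lambda$, or
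$$\sup_{\lambda\in K}\log^+|f(T_\lambda^nx)|\le n^{1+o(1)}\quad\text{for every } f\in X^*\text{ and compact }K\subset U. \tag{2}$$
Then $\dim_H\{\lambda\in U:\ x\in HC(T_\lambda)\}\le k+1$.

Condition (2) is automatic on Banach spaces. Shkarin's multiples of translations show that some such condition is needed. The rotations of the family (1) show that the bound is attained on Hilbert space for every $k$.

On Fréchet spaces, Theorem 4 improves Shkarin's "measure zero in $\mathbb R_+\times\mathbb C$" to "dimension at most 2". Indeed, take $k=2$ and note that rotations account for one dimension.

For two natural classes, Theorems 3 and 4 give the only obstructions. Write $a\cdot\partial=\sum a_j\,\partial/\partial\zeta_j$, acting on $H(\mathbb C^m)$.

**Theorem 5 (classification).**

(a) Let $\Lambda$ be a real-analytic submanifold of $\{bI+a\cdot\partial:\ b\in\mathbb R,\ a\in\mathbb R^m\setminus\{0\}\}$. Then $\Lambda$ has a common hypercyclic vector if and only if it contains no nonempty open subset of a plane $\mathbb RI+\mathbb RS$.

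(b) Let $\Lambda$ be a real-analytic submanifold of $\mathbb C^m\setminus\{0\}$. Then $\{a\cdot\partial:a\in\Lambda\}$ has a common hypercyclic vector if and only if
$$\dim_H(\mathbb T\Lambda\cap Y)\le\dim_{\mathbb C}Y+1$$
for every locally closed complex submanifold $Y\subset\mathbb C^m$.

In both cases, the set of common hypercyclic vectors is residual when it is nonempty.

For instance, one entire function is hypercyclic for all nonzero real directional derivatives. The derivatives in all complex unit directions share a hypercyclic function exactly when $m\le2$.

The last theorem answers Questions 7.7, 7.5 and 7.6 of [14], in that order. Part (a) shows that the holomorphic field $E$ cannot be replaced by a mere abundance of eigenvectors.

**Theorem 6.**

(a) There is an operator $T$ on $\ell^2$ such that the eigenvectors with eigenvalues in $(0,1)$ span a dense subspace, and so do those with eigenvalues in $(2,3)$, but $\{c>0:x\in HC(cT)\}$ is Lebesgue null for every $x$.

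(b) There is a holomorphic group $(T_w)_{w\in\mathbb C}$ on a Hilbert space whose members with $w\neq0$ are hypercyclic but have no common hypercyclic vector.

(c) There is a holomorphic group on a Fréchet space such that all $cT_w$ with $c,w\ne0$ are hypercyclic but have no common hypercyclic vector.

The Baire scheme used below is standard [8, 14]. Serving many parameters with one iterate is an idea from [2, 14]. The Borel–Cantelli form of the obstructions goes back to Borichev's example in [1]. The other tools are cutoffs of Ehrenpreis type, the de Gua–Fourier count of critical points, and Lelong's volume inequality.

## 2. A cutoff lemma

In Sections 2 and 3, $|\cdot|$ is the maximum norm on real vectors. Euclidean balls are denoted by $\mathbb B(z,R)$.

Fix $d\ge1$, $w_0\in\mathbb R^m$ and $0<\kappa<\rho$. Let $\Delta\subset\mathbb C^m$ be the polydisc of radius $3\rho$ about $w_0$. Let $g\in C_c^\infty(\mathbb R^m)$ be supported in $\{|w-w_0|<\rho\}$. Put
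$$h_N(u)=\frac{u}{\log N}+\frac{u^{3/2}}{N^{1/2}}.$$

**Lemma 7.** There are $c,C>0$ and, for every integer $N\ge3$, a probability measure $\nu_N$ on $[-\kappa,\kappa]^m$ such that $g_N=g*\nu_N$ satisfies
$$\Big\|\int_{\mathbb R^m} g_N(w)e^{i\omega\cdot w}A(w)\,dw\Big\|\le C|\omega|^{-d-1}e^{-c\,h_N(|\omega|)}\sup_\Delta\|A\|.$$
This holds for every holomorphic $A:\Delta\to X$, every continuous seminorm $\|\cdot\|$, and every $\omega\in\mathbb R^m$ with $0<|\omega|\le2N$.

*Proof.* We use repeated convolution, as in [11, §1.3]. For $1\le l\le N$ put
$$a_l=\frac\kappa5\Big(\frac1{l\log N}+\frac1{N^{1/3}l^{2/3}}\Big).$$
These numbers decrease and have sum at most $\kappa$, so $la_l<\rho$. Let $\nu_N$ be the convolution of the uniform probability measures on the cubes $[-a_l,a_l]^m$.

Let $\partial$ be the derivative in a coordinate where $\omega$ has largest modulus. The derivative of the $l$-th uniform measure has total variation $1/a_l$. For $1\le k\le N$, $0\le j\le k$ and $0\le i\le d+1$, this fact and Cauchy's estimates give
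$$\|\partial^{i+j}g_N\|_{L^1}\le Ca_k^{-j},\qquad \|\partial^{i+j}A\|\le Cj!(2/\rho)^j\sup_\Delta\|A\|\le C(2/a_k)^j\sup_\Delta\|A\|,$$
the latter on the support of $g_N$. Integrate by parts $d+1+k$ times. By Leibniz's rule, the integral has seminorm at most
$$C|\omega|^{-d-1}\Big(\frac3{a_k|\omega|}\Big)^k\sup_\Delta\|A\|.$$
The same bound holds for $k=0$, with the middle factor omitted.

Take $k=\lfloor c\,h_N(|\omega|)\rfloor$ with $c\le1/5$, so that $k\le N$. If $k\geq1$, then either $k\le2c|\omega|/\log N$ or $k\le2c|\omega|^{3/2}N^{-1/2}$. In both cases $a_k|\omega|\ge\frac\kappa5(2c)^{-2/3}$. This exceeds $3e$ when $c$ is small, and the lemma follows. ∎

## 3. Proof of Theorems 1 and 2

For a compact parameter set $Q$ and an open set $V\subset X$, put
$$G(Q,V)=\{x:\ \text{for every }\lambda\in Q\text{ there is }n\text{ with }T_\lambda^nx\in V\}.$$
This set is open, by compactness and joint continuity. Write $Q_r=[-r,r]^d$.

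**Proposition 8.** Let $\lambda=(s,t)$ range over a neighbourhood of $0$ in $\mathbb R^{d-1}\times\mathbb R$. Suppose that $\varphi_\lambda=e^{\psi_\lambda}$ on a ball $\mathbb B_0\Subset\Omega$ centred at $z_0$, and that:

* $\psi_\lambda$ and $\partial_s\psi_\lambda$ are Lipschitz functions of $\lambda$ with values in $H^\infty(\mathbb B_0)$;
* $(\psi_0,\partial_s\psi_0):\mathbb B_0\to\mathbb C^d$ is a submersion at $z_0$, and its value there lies in $i\mathbb R^d$.

Then for every nonempty open $V\subset X$ there is $r>0$ such that $G(Q_r,V)$ is dense.

When $d=1$ the variable $s$ is absent.

*Proof.* We use the iterates in $[N,2N]$ to serve a slab of parameters of thickness $r/\log N$. This is thin enough for Lemma 7 to control the interference between iterates. The thicknesses still have infinite sum along a geometric sequence of values of $N$.

**Step 1: coordinates and target.** Choose an affine map $\ell:\mathbb C^m\to\mathbb C^{m-d}$ with $\ell(z_0)=0$ such that
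$$\Theta_\lambda=(-i\psi_\lambda,\,-i\partial_s\psi_\lambda,\,\ell)$$
is locally biholomorphic at $z_0$ when $\lambda=0$. Then $w_0=\Theta_0(z_0)$ is real.

Choose $R$ with $\mathbb B(z_0,6R)\subset\mathbb B_0$. Since $\varphi_0$ is an open map, there is $z_1\in\mathbb B(z_0,R)$ with $|\varphi_0(z_1)|<1$. By continuity and the inverse function theorem, there are $r_0,\rho>0$, $\delta\in(0,R)$ and $\theta\in(0,1)$ such that, for $\lambda\in Q_{r_0}$:

* $|\varphi_\lambda|\le\theta$ on $\mathbb B(z_1,\delta)$;
* $\Theta_\lambda$ has a holomorphic right inverse $Z_\lambda:\Delta\to\mathbb B(z_0,R)$, and $Z_\lambda\to Z_0$ uniformly as $\lambda\to0$.

The vectors
$$y=\int g(w)E(Z_0(w))\,dw,$$
with $g$ as in Section 2, form a dense subspace. Indeed, if $f\in X^*$ annihilates them, then $f\circ E\circ Z_0$ vanishes on a real cube. Hence $f\circ E=0$ and $f=0$.

Fix such a $y\in V$ and a continuous seminorm $p$ with $\{v:p(v-y)<1\}\subset V$. Fix $\kappa$ so small that the functions of Lemma 7 satisfy
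$$p\Big(\int g_N(w)E(Z_0(w))\,dw-y\Big)<\frac18\quad\text{for all }N. \tag{3}$$
This is possible by uniform continuity. Note that $\|g_N\|_{L^1}\le\|g\|_{L^1}$. The constant $c$ of Lemma 7 is now fixed.

For $\mu=(s,t)\in Q_{r_0}$ define
$$x_{n,\mu}=\int g_N(w)e^{-inw_1}E(Z_\mu(w))\,dw.$$
For $\lambda=(s',t')\in Q_{r_0}$ we then have
$$T_\lambda^{n'}x_{n,\mu}=\int g_N(w)e^{\Psi(w)}E(Z_\mu(w))\,dw,\qquad \Psi(w)=n'\psi_\lambda(Z_\mu(w))-inw_1.$$
At the point $Z_\mu(w)$ we have $\psi_\mu=iw_1$ and $\partial_s\psi_\mu=i(w_2,\dots,w_d)$. Expanding in the parameter gives
$$\Psi(w)=i(n'-n)w_1+O(n'|\lambda-\mu|), \tag{4}$$
$$\Psi(w)=i\omega\cdot w+O\big(n'|s'-s|^2+n'|t'-t|\big),\qquad\omega=(n'-n,\ n'(s'-s),\ 0). \tag{5}$$
Both error terms are holomorphic on $\Delta$, and the bounds hold uniformly there.

**Step 2: one slab.** We shall choose small numbers $\tau\in(0,1)$ and $0<r\le\min(r_0/2,1/4)$, and a large integer $M$. Implied constants do not depend on these choices.

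Choose $\sigma_0,\dots,\sigma_{J-1}$ so that every point of $\mathbb R^{d-1}$ is within $\tau$ of $\bigcup_j(\sigma_j+M\mathbb Z^{d-1})$. Let $N$ be large and $t_*\in[-r,r]$. A *node* is a pair $(n,\mu)$, with $\mu=(s,t)$, such that for some integer $l$
$$n=N+lM\in[N,2N],\qquad Ns\in\sigma_{l\bmod J}+M\mathbb Z^{d-1},\qquad |s|\le2r,\qquad t=t_*+\frac{r(n-N)}{N\log N}.$$
All these $\mu$ lie in $Q_{2r}$. The points $\xi=(n,Ns)\in\mathbb R^d$ are $M$-separated, and there are $O(N^d)$ of them. Put
$$x=\sum_{\text{nodes}}x_{n,\mu},\qquad \Sigma(N,t_*)=[-r,r]^{d-1}\times[t_*,\,t_*+r/\log N].$$

Let $\lambda\in\Sigma(N,t_*)$. Over $J$ consecutive values of $l$, the coordinate $t$ changes by at most $rJM/(N\log N)$. So for large $N$ there is a node $(n',\mu')$ with $|\lambda-\mu'|\le\tau/N$. By (3) and (4), if $\tau$ and $r$ are small enough,
$$p(T_\lambda^{n'}x_{n',\mu'}-y)<1/4.$$

Now let $(n,\mu)$ be another node, and write $\mu'=(s',t')$ and $\xi'=(n',Ns')$. Replacing $\lambda$ by $\mu'$ changes $\Psi$ by $O(1)$ on $\Delta$. In (5), applied to $\mu'$, we have $|\xi'-\xi|\le|\omega|\le2N$, and
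$$n'|s'-s|^2\le2\sqrt r\,\frac{|\omega|^{3/2}}{N^{1/2}},\qquad n'|t'-t|\le\frac{2r|\omega|}{\log N}.$$
The total error is therefore $O(1+\sqrt r\,h_N(|\omega|))$. For small $r$, Lemma 7 absorbs its exponential and gives
$$p(T_\lambda^{n'}x_{n,\mu})\le C|\xi'-\xi|^{-d-1}.$$
The sum of these bounds over the other nodes is $O(M^{-d-1})$. Fix $M$ so that it is below $1/4$. We have proved:
$$\text{for each }\lambda\in\Sigma(N,t_*)\text{ there is }n\in[N,2N]\text{ with }p(T_\lambda^nx-y)<1/2. \tag{6}$$

Next let $0\le n'\le N/2$ and $\lambda\in Q_{2r}$. In (4), every node has $N/2\le|n'-n|\le2N$, so $h_N(|n'-n|)\ge N/3$. The error is $O(rN)$. For small $r$, Lemma 7 gives, for every continuous seminorm $q$,
$$q(T_\lambda^{n'}x)\le C_qe^{-cN/6}. \tag{7}$$
The required smallness of $r$ does not depend on $q$. This completes the conditions on $r$.

**Step 3: making late iterates small.** We can write $x=\int E\,d\nu$, where $\nu$ is a complex measure on $\mathbb B(z_1,2R)$ of total variation $O(N^d)$. Let $P_LF$ denote the Taylor polynomial of $F$ at $z_1$ of degree less than $L$. Put $\tilde x=\int P_LE\,d\nu$. Then
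$$T_\lambda^n\tilde x=\int P_L(\varphi_\lambda^nE)\,d\nu.$$
Let $H\ge1$ bound all the $|\varphi_\lambda|$ on $\mathbb B(z_1,4R)$. Cauchy's estimates on complex lines through $z_1$ give
$$q(T_\lambda^n(x-\tilde x))\le C_qN^d2^{-L}H^n,\qquad q(T_\lambda^n\tilde x)\le C_qN^d(2R/\delta)^L\theta^n.$$
Take $L=K_1N$, with a fixed integer $K_1$ so large that the first bound is at most $C_qe^{-N}$ for $n\le2N$. Then fix an integer $K\ge4$ so large that the second is at most $C_qe^{-N}$ for $n\ge KN$.

Combine this with (6) and (7). There is $c'>0$ such that, for all large $N$ and all $t_*\in[-r,r]$, the vector $\tilde x=\tilde x(N,t_*)$ satisfies:

(i) for each $\lambda\in\Sigma(N,t_*)$ there is $n\in[N,2N]$ with $p(T_\lambda^n\tilde x-y)<3/4$;

(ii) $q(T_\lambda^n\tilde x)\le C_qe^{-c'N}$ for all $\lambda\in Q_{2r}$ and all $n\ge0$ outside $(N/2,KN)$.

**Step 4: stacking the slabs.** Put $N_j=K^jN$, $t_0=-r$ and $t_{j+1}=t_j+r/\log N_j$. Since $\sum_j1/\log N_j=\infty$, only finitely many $j$ have $t_j\le r$, and the corresponding slabs cover $Q_r$. Let
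$$u_N=\sum_{j:\ t_j\le r}\tilde x(N_j,t_j).$$
By (ii) with $n=0$, we have $u_N\to0$ as $N\to\infty$.

If $n\in[N_j,2N_j]$ and $i\ne j$, then $n\notin(N_i/2,KN_i)$. So by (i) and (ii), each $\lambda\in Q_r$ has some $n\ge N$ with
$$p(T_\lambda^nu_N-y)<3/4+o(1),$$
uniformly in $\lambda$.

Finally, the span of $E(\mathbb B(z_1,\delta))$ is dense, by the identity theorem and Hahn–Banach. For $v$ in this span, $T_\lambda^nv\to0$ uniformly on $Q_r$. Hence $v+u_N\in G(Q_r,V)$ for large $N$, and $v+u_N\to v$. ∎

*Proof of Theorem 2.* Near a given parameter, choose coordinates $(s,t)$ with $\partial/\partial s_j=v_j$ at the origin. Let $\psi_\lambda$ be a logarithm of $\varphi_\lambda$ near the point $z$ given by (T). Since $\partial_s\psi=\partial_s\varphi/\varphi$, condition (T) gives the hypotheses of Proposition 8.

So, for each $V$ in a countable base of $X$, every parameter has a compact neighbourhood $Q$ with $G(Q,V)$ open and dense. Countably many such $Q$ cover $\Lambda$. The intersection of all the resulting sets $G(Q,V)$ is residual and consists of common hypercyclic vectors. ∎

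*Proof of Theorem 1.* Extend the path as a constant beyond any endpoint belonging to $\Lambda$. Fix $t_0$. Through a point where $|\varphi_{t_0}|=1$, take a small complex disc on which $\varphi_{t_0}$ is nonconstant. On this disc the critical points are isolated, while the set $\{|\varphi_{t_0}|=1\}$ is uncountable. So there is $z_0$ with $|\varphi_{t_0}(z_0)|=1$ and $\nabla\varphi_{t_0}(z_0)\ne0$.

Take a small ball $\mathbb B_0$ about $z_0$. Near $t_0$, use as a new parameter $t-t_0$ plus the signed arclength of the path in $H^\infty(\mathbb B_0)$ from $t_0$. This homeomorphic change makes $\log\varphi_t$ Lipschitz. Proposition 8 applies with $d=1$, and we conclude as before. ∎

## 4. Proof of Theorem 3

Call $\beta\in\mathbb R$ a *dip* of a real polynomial $P$ if $P(\beta)\ne0$ and $|P|$ has a strict local minimum at $\beta$. The following is a form of the classical de Gua–Fourier count.

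**Lemma 9.** If $\deg P\le N$, the polynomials $P,P',P'',\dots$ have at most $N/2$ dips in total.

*Proof.* For nonconstant $P$, let $Z(P)$ be the number of real zeros with multiplicity, and $m(P)$ the number of dips. We claim that
$$Z(P')\ge Z(P)-1+2m(P).$$
Suppose $P$ has $l\ge1$ distinct real zeros. They account for $Z(P)-l$ zeros of $P'$. A bounded complementary interval with $j$ dips also contains at least $j+1$ local maxima of $|P|$, and an unbounded one contains at least $j$. This proves the claim in that case. If $P$ has no real zeros, its dips are separated by at least $m(P)-1$ maxima, and the claim again holds. Now sum over the nonconstant derivatives. ∎

Regard $X$ as a real space, and fix a nonzero continuous real-linear functional $f$. Scalar operators are not hypercyclic, and we may replace $T$ by $-T$. So, after a smooth change of variables, it suffices to bound the dimension of
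$$\mathcal P=\{(\log a,b):\ a>0,\ x\in HC(a(T+bI))\}.$$

For $\pi\in\mathbb Q[z]$ define
$$p_n^\pi(\beta)=f\big(\pi(T)(T+\beta I)^nx\big).$$
Then $\deg p_n^\pi\le n$ and $(p_n^\pi)'=np_{n-1}^\pi$. List the pairs $(n_j,\beta_j)$, $j\ge1$, for which $\beta_j$ is a dip of $p^\pi_{n_j}$, in order of nondecreasing $n_j$. Lemma 9 gives $n_j\ge2j$. Put
$$\zeta_j^\pi=\Big(-\frac1{n_j}\log|p_{n_j}^\pi(\beta_j)|,\ \beta_j\Big).$$

**Claim.** For each $\zeta\in\mathcal P$ there are $\pi$ and an integer $C$ with $|\zeta-\zeta_j^\pi|\le C/n_j$ for infinitely many $j$.

The claim places $\mathcal P$ in a countable union of limsup sets of discs with radii $O(1/j)$. Each of these sets has dimension at most 1, because $\sum j^{-s}<\infty$ for $s>1$. So the claim proves the theorem.

*Proof of the claim.* Let $S=a(T+bI)$ and $x\in HC(S)$. The functionals $f,fS,fS^2,fS^3$ are linearly independent. Otherwise $S$ would have a hypercyclic quotient of finite positive dimension, which is impossible.

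Let $\eta>0$ be a small absolute constant. For $\varepsilon=\pm1$ choose $\pi_\varepsilon\in\mathbb Q[z]$ such that $\pi_\varepsilon(T)=c_0I+c_1S+c_2S^2$, with $(c_0,c_1,c_2)$ within $\eta$ of $(\varepsilon,1,-1-2\varepsilon)$. Put
$$u_i(s)=f\big((S+\tfrac snI)^{n+i}x\big),\qquad 0\le i\le3.$$
Then $u_i'=(1+i/n)u_{i-1}$ for $i\ge1$. By hypercyclicity, infinitely many $n\ge3$ satisfy
$$|u_0(0)-2|<\eta,\qquad -\eta/2<u_1(0)<0,\qquad|u_2(0)-1|<\eta,\qquad|u_3(0)|<\eta.$$
For such an $n$, let $s^*\in(0,\eta]$ be maximal with $|u_0-2|\le3/2$ on $[0,s^*]$. Integration shows that on this interval
$$u_1=O(\eta),\qquad u_2=1+O(\eta),\qquad u_3=O(\eta).$$

*Case 1: $s^*=\eta$.* Then $u_1(s^*)\ge u_1(0)+\eta/2>0$, so $u_2'(0)<0<u_2'(s^*)$. Hence $u_2$ has a dip in $(0,s^*)$, with value in $[1/2,2]$.

*Case 2: $s^*<\eta$.* Then $u_0(s^*)=2+3\varepsilon/2$ for some $\varepsilon=\pm1$. For $i=0,1$ put
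$$v_i(s)=f\big(\pi_\varepsilon(T)(S+\tfrac snI)^{n+i}x\big).$$
Expand $\pi_\varepsilon(T)$ in powers of $S+\frac snI$. On $[0,s^*]$ this gives
$$v_0=\varepsilon(u_0-2)-1+O(\eta),\qquad v_1=1+O(\eta).$$
Thus $v_0(0)<0<v_0(s^*)$. Since $v_1'=(1+1/n)v_0$, the polynomial $v_1$ has a dip in $(0,s^*)$, with value in $[1/2,2]$.

Now $S+\frac snI=a\big(T+(b+\frac s{an})I\big)$. So in both cases there are $\pi\in\{1,\pi_{1},\pi_{-1}\}$, $n'\in\{n+1,n+2\}$ and a dip $\beta$ of $p_{n'}^\pi$ with
$$|\beta-b|\le\frac\eta{an},\qquad\frac12\le a^{n'}p_{n'}^\pi(\beta)\le2.$$
One of the three polynomials $\pi$ occurs infinitely often. Taking logarithms proves the claim. ∎

## 5. Proof of Theorem 4

We use three classical facts; see [9, Chapter III] and [12]. Norms in this section are Euclidean.

* **Lelong's inequality.** A closed $k$-dimensional complex submanifold of a ball of radius $\delta$, passing through the centre, has volume at least $\pi^k\delta^{2k}/k!$.
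* **The Chern–Levine–Nirenberg inequality.** If $u$ is smooth and plurisubharmonic on an open set $W\subset\mathbb C^k$ and $K\subset W$ is compact, then $\int_K(dd^cu)^k\le C_{K,W}\sup_W|u|^k$.
* **Logarithmic growth.** If $u$ is smooth and plurisubharmonic on $\mathbb C^k$ and $u\le\gamma\log^+\|z\|+O(1)$, then $\int_{\mathbb C^k}(dd^cu)^k\le C_k\gamma^k$.

We may assume that $x$ is hypercyclic for some member of the family. Then $X$ is separable, so there is a countable set $\mathcal F\subset X^*$ separating points. By Banach–Steinhaus, the family is locally equicontinuous, the operators $\partial_jT_\lambda$ are continuous, and the product rule applies. Commutativity gives
$$\partial_j(T_\lambda^nx)=n(\partial_jT_\lambda)T_\lambda^{n-1}x. \tag{8}$$

Suppose $x\in HC(T_\lambda)$. An operator that commutes with $T_\lambda$ and kills $x$ is zero. Hence the vectors $(\partial_jT_\lambda)x$ are linearly independent. Choose $f_1,\dots,f_k\in\mathcal F$ so that the matrix $\big(f_i((\partial_jT_\lambda)x)\big)_{i,j}$ is invertible. Put
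$$F_n(\mu)=(f_i(T_\mu^nx))_{i\le k},\qquad\Phi_n=(F_n,\ n^{-1}F_n'):U\to\mathbb C^{k+k^2},$$
where $F_n'$ is the Jacobian matrix.

Along a subsequence, $T_\lambda^{n-1}x\to x$. So by (8), there are an integer $H\ge1$ and a rational ball $W\Subset U$ such that $\lambda$ belongs to infinitely many of the sets
$$A_n=\Big\{\mu\in W:\ \|\Phi_n(\mu)\|\le H,\quad\|n^{-1}F_n'(\mu)v\|\ge\tfrac2H\|v\|\ \text{ for all }v\in\mathbb C^k\Big\}.$$
There are countably many choices of $f_1,\dots,f_k,H,W$. It remains to show, for each choice, that $\dim_H\limsup A_n\le k+1$.

Let $u_n=\log(1+\|\Phi_n\|^2)$. Fix a compact $K\subset U$ containing $\overline W$ in its interior. Then
$$\int_K(dd^cu_n)^k\le n^{k+o(1)}. \tag{9}$$
Under (2), this follows from Cauchy's estimates and the Chern–Levine–Nirenberg inequality. In the polynomial case, $\Phi_n$ has degree $O(n)$, and we use the logarithmic growth bound.

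Let $n$ be large and $\lambda\in A_n$. Consider the graph parametrized by $\Gamma(\mu)=(n\mu,\Phi_n(\mu))$, and put
$$W_\lambda=\{\mu:\|\Gamma(\mu)-\Gamma(\lambda)\|<1/H\}\subset\mathbb B(\lambda,1/n)\subset K.$$
By Lelong's inequality, $\Gamma(W_\lambda)$ has volume at least $\pi^kH^{-2k}/k!$.

On $W_\lambda$ we have $\|\Phi_n\|\le H+1$. Since $n^{-1}F_n'$ is one of the components of $\Gamma$, we also have $\|F_n'v\|\ge n\|v\|/H$ there. The Levi form of $u_n$ on $W_\lambda$ is therefore at least
$$\frac{\|\Phi_n'v\|^2}{(1+\|\Phi_n\|^2)^2}\ge c_H\big(n^2\|v\|^2+\|\Phi_n'v\|^2\big)=c_H\|\Gamma'v\|^2.$$
Taking determinants and integrating gives
$$\int_{\mathbb B(\lambda,1/n)}(dd^cu_n)^k\ge c_{H,k}>0.$$

By (9), a $2/n$-separated subset of $A_n$ has at most $n^{k+o(1)}$ points. So $A_n$ is covered by $n^{k+o(1)}$ balls of radius $2/n$. The series $\sum n^{k+o(1)-s}$ converges for $s>k+1$, which proves the theorem. ∎

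## 6. Proof of Theorem 5

**Necessity.** In (a), apply Theorem 3 to $S$. In (b), a common hypercyclic vector for $\Lambda$ is also one for $\mathbb T\Lambda$, and we apply Theorem 4 in charts of $Y$. To check (2), use Cauchy's estimates on $n$ nested balls. For bounded $a$ they give
$$\sup_{\|\zeta\|\le R}|(a\cdot\partial)^nx(\zeta)|\le(Cn)^n\sup_{\|\zeta\|\le R+1}|x(\zeta)|.$$

**Sufficiency.** We prove residuality by induction on $d=\dim\Lambda$. We may assume that $\Lambda$ is connected. The case $d=0$ is Theorem 1 for a constant path.

Both hypotheses pass to subsets. The zero set of a nonzero real-analytic function $g$ is locally contained in the countable union of the hypersurfaces $\{\partial^\alpha g=0,\ \nabla\partial^\alpha g\ne0\}$. By induction and Baire's theorem, we may therefore discard any proper analytic subset of $\Lambda$.

(a) Suppose both $I$ and $S$ were tangent to $\Lambda$ at every $S\in\Lambda$. Following these two vector fields, we would find $e^u(S+vI)\in\Lambda$ for all small real $u,v$. This contradicts the hypothesis. So the points where both are tangent form a proper analytic subset, which we discard.

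At a remaining point $S$, the tangent space meets $\mathbb RI+\mathbb RS$ in dimension at most 1. Choose tangent vectors $v_1,\dots,v_{d-1}$ such that $I,S,v_1,\dots,v_{d-1}$ are linearly independent. The symbols of $S,v_1,\dots,v_{d-1}$ are then real affine functions with independent linear parts. At some point $z$ they take the values $1,0,\dots,0$. Thus (T) holds and Theorem 2 applies.

(b) First suppose that $ia$ is tangent to $\Lambda$ at every $a\in\Lambda$. Then locally $\Lambda\subset\mathbb T\Lambda'$, where $\Lambda'$ is an analytic hypersurface of $\Lambda$ transverse to this vector field. Induction and the León–Müller theorem finish this case.

Otherwise, let $k(a)$ be the dimension of the complex span of $a$ and the tangent space at $a$. Let $k$ be its maximum. Discard the proper analytic subsets where $ia$ is tangent or $k(a)<k$.

Near a remaining point, take an analytic parametrization $a(u)$ of $\Lambda$. The map $(\theta,u)\mapsto e^{i\theta}a(u)$ is a real immersion of dimension $d+1$. Its holomorphic extension has rank $k$ at the base point. Its minors of order $k+1$ vanish at real points, hence identically. By the constant rank theorem, its local image is a complex submanifold $Y$ of dimension $k$. The hypothesis gives $d+1\le k+1$.

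We can therefore choose tangent vectors $v_1,\dots,v_{d-1}$ such that $a,v_1,\dots,v_{d-1}$ are independent over $\mathbb C$. Choose $z$ with $a\cdot z=1$ and $v_j\cdot z=0$ for all $j$. Then (T) holds and Theorem 2 applies. ∎

## 7. Proof of Theorem 6

### Part (a)

**Construction.** We choose integers $d_0=0<d_1=2<d_2<\cdots$ and define
$$Te_i=z_ie_i+w_ie_{i-1}\quad(i\ge0),\qquad e_{-1}=0.$$
The numbers $z_i$ are distinct. For $d_j\le i<d_{j+1}$, they lie in $(0,1)$ if $j$ is even and in $(2,3)$ if $j$ is odd. All weights equal 8, except $w_{d_j}=\eta_j\in(0,1)$ for $j\ge1$. Thus $\|T\|\le11$.

Let $T_j$ be the restriction of $T$ to $X_j=\operatorname{span}\{e_i:i<d_j\}$. Once $T_j$ is defined, put $K_j=1+\|T_j^{-1}\|$, choose a large integer $M_j$, and set
$$\eta_j=(44K_j)^{-M_j},\qquad L_j=\lceil\log_2(1/\eta_j)\rceil+M_j,\qquad d_{j+1}=d_j+L_j.$$
Below, $C_j$ denotes constants depending only on $T_j$. Since $d_{j+1}$ grows linearly in $M_j$, we can take $4\le M_1<M_2<\cdots$ with
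$$C_j2^{-M_j}\le1/j,\qquad d_j(1+\log d_{j+1})/M_j\le2^{-j}. \tag{10}$$

**Density of eigenvectors.** Let $y\in X_j$ and $Q(z)=\prod_{d_j\le i<d_{j+1}}(z-z_i)$. Since $T_j$ is diagonalizable with spectrum in $(0,3)$, we have $\|Q(T)y\|\le C_j3^{L_j}\|y\|$. The vector $e_{d_j-1}$ is cyclic for $T_j$. Hence $Q(T)y=r(T)e_{d_j-1}$ for a polynomial $r$ of degree less than $d_j$, with $\|r(T)\|\le C_j3^{L_j}\|y\|$. Also
$$Q(T)e_{d_{j+1}-1}=\eta_j8^{L_j-1}e_{d_j-1}.$$
So $u=\eta_j^{-1}8^{1-L_j}r(T)e_{d_{j+1}-1}$ satisfies
$$Q(T)(y-u)=0,\qquad\|u\|\le C_j2^{-M_j}\|y\|\le\|y\|/j.$$
Since $Q$ has simple roots, $y-u$ is a sum of eigenvectors with eigenvalues in the $j$-th block. Letting $j\to\infty$ through even or odd values proves both density statements.

**Returns are sparse.** Let $f(v)=\operatorname{Re}v_0$, and let $V$ be the open ball of radius $1/10$ about $e_0-e_1$. Every $v$ in the cone $(0,\infty)V$ satisfies
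$$f(v)>\|v\|/3,\qquad f(Tv)<-\|v\|/3. \tag{11}$$
Fix $x$, and let $\mathcal R=\{n\ge1:T^nx\in(0,\infty)V\}$. We claim that any $M_j$ consecutive integers contain at most $d_j$ elements of $\mathcal R$.

Let $n$ be the first such element, $v=T^nx$, and $P$ the orthogonal projection onto $X_j$. We have $\|PT-T_jP\|=\eta_j$. So for $0\le k\le M_j$,
$$\|PT^kv-T_j^kPv\|\le k\eta_j11^k\|v\|\le\epsilon:=(2K_j)^{-M_j}\|v\|.$$
Since $\|Pv\|\ge\|v\|/3$ and $M_j\ge4$, it follows that
$$\|T^kv\|\ge K_j^{-M_j}\|v\|/3-\epsilon>3\epsilon.$$
Write $h(k)=f(T_j^kPv)=\sum_{i<d_j}\gamma_iz_i^k$, with real coefficients $\gamma_i$. If $n+k\in\mathcal R$ and $0\le k<M_j$, then (11) gives $h(k)>0>h(k+1)$. By Rolle's theorem, a nonzero real exponential sum with $d_j$ terms has fewer than $d_j$ real zeros. This proves the claim.

Apply the claim at levels $j$ and $j+1$. The set $\mathcal R\cap[M_j,M_{j+1})$ meets at most $d_{j+1}$ of the intervals $[lM_j,(l+1)M_j)$, and has at most $d_j$ elements in each. By (10),
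$$\sum_{n\in\mathcal R\cap[M_j,M_{j+1})}\frac1n\le\sum_{l=1}^{d_{j+1}}\frac{d_j}{lM_j}\le2^{-j}.$$
Thus $\sum_{n\in\mathcal R}1/n<\infty$.

If $x\in HC(cT)$, then $1<c^n\|T^nx\|<2$ for infinitely many $n\in\mathcal R$. For each $n$, this confines $\log c$ to an interval of length less than $1/n$. The Borel–Cantelli lemma finishes the proof. ∎

### Parts (b) and (c)

Let $T_wf=f(\cdot+w)$.

For (b), use the Hilbert space of entire functions $\sum f_nz^n$ with $\sum(n!)^4|f_n|^2<\infty$. Its elements have order at most $1/2$. Here $D$ is bounded and $T_w=e^{wD}$. Chan and Shapiro [6] proved that every nontrivial translation on this space is hypercyclic.

For (c), use the Fréchet space of entire functions of order at most 1, with norms $\sup_z|f(z)|e^{-|z|^{1+1/j}}$, $j\ge1$. The translation group is holomorphic, and the exponentials form a holomorphic field with dense span. Each $cT_w$ with $c,w\ne0$ has the admissible symbol $ce^{wz}$, so it is hypercyclic.

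In either space, suppose $f\in HC(cT_w)$ with $c>0$ and $|w|=1$. Along a subsequence, $c^nf(z+nw)\to z$ locally uniformly. By Hurwitz's theorem, infinitely many $n$ admit a zero $\zeta$ of $f$ with $|\zeta-nw|<1$ and $1/2<c^n|f'(\zeta)|<2$. For these zeros,
$$\Big|w-\frac\zeta{|\zeta|}\Big|+\Big|\log c+\frac{\log|f'(\zeta)|}{|\zeta|}\Big|\le\frac{C(1+|\log c|)}{|\zeta|}.$$

In case (b), the nonzero zeros of $f$ satisfy $\sum|\zeta|^{-1}<\infty$. By Borel–Cantelli, the set of possible $w$ is null in $\mathbb T$. In case (c) they satisfy $\sum|\zeta|^{-2}<\infty$, so the set of possible $(c,w)$ is null in $(0,\infty)\times\mathbb T$. ∎

## 8. What remains open

These methods do not decide whether $\{D+bI:b\in\mathbb C\}$ has a common hypercyclic vector. For $aD+bI$ with $(a,b)\in\mathbb R_+\times\mathbb C$, Theorems 1 and 4 place the largest possible dimension of a parameter set between 1 and 2.
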